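# Wavenumber Selection by Grain Boundaries in Non-Variational Swift–Hohenberg Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lloyd and Scheel showed that symmetric grain boundaries in the Swift–Hohenberg equation select the zigzag wavenumber $k_{\rm zz}$. We determine what becomes of this rule when the terms $\alpha u|\nabla u|^2+\beta u^2\Delta u$ are added. An exact balance law shows that the rule survives at finite amplitude on the two lines $\alpha=\beta$ and $\alpha=2\beta$. There it also applies, with a quantified exception, to asymmetric grain boundaries. Near onset, we construct symmetric grain boundaries of every angle and find the leading term of $k-k_{\rm zz}$. Off the two lines, this term changes sign at exactly one angle. In particular, grain boundaries can select zigzag unstable stripes. This answers a question of Lloyd and Scheel, and shows that the tendency towards stable stripes seen in their computations is not a general law.

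## 1 Introduction

A stationary interface between stripes of different orientation fixes the wavenumber of those stripes. Whether the selected stripes are stable decides whether such an interface can persist in a large domain.

Lloyd and Scheel [8] deduced from a conserved momentum that symmetric grain boundaries in the Swift–Hohenberg equation select marginally zigzag stable stripes. They then added a non-variational term $\alpha u|\nabla u|^2$ and reported, from computations, that the selected stripes become zigzag stable for $\alpha\neq0$. They asked for an explanation, and for parameters at which unstable stripes are selected. This paper addresses both questions.

**The model.** We consider
$$u_t=-(\Delta+1)^2u+\mu u-u^3+\alpha u|\nabla u|^2+\beta u^2\Delta u,\qquad \gamma:=1-\tfrac{\alpha}{3}+\beta>0,\tag{1.1}$$
on $\mathbb R^2$. This is an $L^2$-gradient flow when $\alpha=\beta$. The perturbation in [8] is the case $\beta=0$.

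Stripes are stationary solutions $u_{\rm s}(\mathbf k\cdot\mathbf x;k)$, with $k=|\mathbf k|$ and $u_{\rm s}$ even and $2\pi$-periodic. We call a stripe *nondegenerate* if $0$ is an algebraically simple eigenvalue of its linearization on $2\pi$-periodic profiles. For perturbations with transverse wavenumber $\ell$, this eigenvalue continues as $\lambda=-D_\perp(k)\ell^2+O(\ell^4)$. Stripes are zigzag unstable when $D_\perp<0$. Near onset, this happens for $k<k_{\rm zz}$.

A *grain boundary* is a smooth stationary solution, $2\pi/k_y$-periodic in $y$, that converges with its derivatives to translates of stripes as $x\to\pm\infty$. Their wave vectors $\mathbf k^\pm=k^\pm(\cos\phi_\pm,\sin\phi_\pm)$ are required not to be parallel. It is *symmetric* if it is even in $x$ and $\mathbf k^\pm=(\pm k_x,k_y)$. For $k\approx1$, the stripes then meet at an obtuse angle when $k_y>1/\sqrt2$.

**Earlier work.** For $\alpha=\beta=0$, symmetric grain boundaries near onset were constructed by Haragus and Scheel [5, 6], and for all angles by Scheel and Wu [11]. Haragus and Iooss [4] constructed them for Bénard convection in a range of angles. The leading-order amplitude equations are studied in [9].

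Selection by perpendicular grain boundaries in non-variational models was investigated formally and numerically in [12, 7]. Burke and Dawes [3] found a variational line and a distinct spatially conservative line in a one-dimensional model with quadratic gradient terms, which is analogous to our two lines. We know of no earlier proof that locates the wavenumber of a non-variational grain boundary relative to $k_{\rm zz}$.

**Main results.** We use the following known fact [2, 1]. There is a solution of
$$A''=3A(A^2+2B^2-1),\qquad B(X)=A(-X),\qquad A(-\infty)=0,\quad A(\infty)=1,\tag{1.2}$$
with $A'>0$ and exponential convergence at both ends. Put $J=\int_{\mathbb R}A^2B^2(A^2)'\,dX$. We show below that $\frac1{30}<J<\frac1{12}$.

**Theorem 1 (Selection near onset).** *Fix $\alpha,\beta$ with $\gamma>0$, and any $k_y\in(0,1)$. For all sufficiently small $\mu>0$, equation (1.1) has a symmetric grain boundary that converges exponentially to stripes whose wavenumber satisfies*
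$$k-k_{\rm zz}=-\frac{(\alpha-\beta)(\alpha-2\beta)}{432\,\gamma^2}\,\mu^2\Big(\Gamma(k_y)+O(\sqrt\mu)\Big),\tag{1.3}$$
*where*
$$\Gamma(k_y)=\frac{1-3J}{1-k_y^2}-\frac{6J}{k_y^2}+\frac13+\frac{(216J-14)\alpha+(144J-6)\beta}{9\gamma}.$$

**Theorem 2 (Exact selection).** *Let $(\alpha-\beta)(\alpha-2\beta)=0$, and let $\mu>0$ be arbitrary with $(\alpha-\beta)^2\mu\ne9\gamma^2$.*

*(i) Every symmetric grain boundary between nondegenerate stripes has $D_\perp(k)=0$.*

*(ii) Let $k_{\rm zz}$ be a simple zero of $D_\perp$ on a branch of nondegenerate stripes. There is $c>0$ such that every grain boundary between stripes on this branch with*
$$|k^\pm-k_{\rm zz}|<c\,|\sin(\phi_+-\phi_-)|\,\min\{|\cos\phi_+|,|\cos\phi_-|\}$$
*has $k^+=k^-=k_{\rm zz}$.*

The selection result of [8] is part (i) at $\alpha=\beta=0$. The bound in (ii) degenerates when one family of stripes is perpendicular to the interface, which is where [8] observed deviations from $k_{\rm zz}$.

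**Corollary 3 (Selection of unstable stripes).** *The function $\Gamma$ has exactly one zero $k_y^*\in(0,1)$. Suppose $(\alpha-\beta)(\alpha-2\beta)>0$. For fixed $k_y\ne k_y^*$ and small $\mu$, the stripes selected in Theorem 1 are zigzag unstable if $k_y>k_y^*$, and zigzag stable if $k_y<k_y^*$. The two cases are exchanged if $(\alpha-\beta)(\alpha-2\beta)<0$.*

*For $\beta=0$ and $0<|\alpha|\le1$, one has $k_y^*<1/\sqrt2$, so unstable stripes are selected at every obtuse angle.*

**Outline.** Section 2 derives the balance law and proves Theorem 2. Section 3 constructs approximate grain boundaries. Section 4 proves Theorem 1 and Corollary 3, and Section 5 is a discussion. The appendix contains the estimates that correct the approximation.

## 2 A balance law for grain boundaries

**A hidden gradient structure.** Let $M=\Delta+1$. We have
$$u|\nabla u|^2=\tfrac16M(u^3)-\tfrac12u^2Mu+\tfrac13u^3,\qquad u^2\Delta u=u^2Mu-u^3.$$
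After rescaling $u$ by $\sqrt\gamma$, equation (1.1) therefore becomes
$$u_t=\mathcal F(u):=-M^2u+\mu u-u^3+aM(u^3)+b\,u^2Mu,$$
where
$$a=\frac{\alpha}{6\gamma},\qquad b=\frac{2\beta-\alpha}{2\gamma},\qquad d:=a-\frac b3=\frac{\alpha-\beta}{3\gamma},\qquad bd=-\frac{(\alpha-\beta)(\alpha-2\beta)}{6\gamma^2}.$$

Set $w=Mu$, $v=w-au^3$ and $\mathbf u=(u,v)$. The forced equation $\mathcal F(u)=f$ reads
$$Mu=v+au^3,\qquad Mv=\mu u-u^3+bu^2w-f.$$
Multiplying this system by the symmetric matrix $S$ below gives
$$SM\mathbf u=\nabla P(\mathbf u)+bd\,(0,u^2w)-f\,(1,d),\qquad S=\begin{pmatrix}d\mu&1\\1&d\end{pmatrix},\tag{2.1}$$
with
$$P=\tfrac12v^2+d\mu uv+\tfrac b3u^3v+\tfrac\mu2u^2+\tfrac{ad\mu-1}4u^4+\tfrac{ab}6u^6.$$
Thus only the product $bd$ obstructs a gradient structure for stationary solutions.

**Momentum balance.** We write $\langle\cdot\rangle$ for the average over $y$, or over the phase $\theta$ for stripe profiles. Pairing (2.1) with $\mathbf u_y$ gives
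$$\frac{d}{dx}\langle\mathbf u_x\cdot S\mathbf u_y\rangle=bd\,\langle u^2wv_y\rangle-\langle f\,(u+dv)_y\rangle .\tag{2.2}$$
On a stripe the flux equals $k_xk_y\Phi(k)$, where $\Phi=\langle\mathbf u_{\rm s}'\cdot S\mathbf u_{\rm s}'\rangle$. A solution connecting the stripes $(\pm k_x,k_y)$ therefore satisfies
$$2k_xk_y\Phi(k)=bd\,\Sigma[u]-\int\langle f\,(u+dv)_y\rangle\,dx,\qquad \Sigma[u]:=\int\langle u^2wv_y\rangle\,dx.\tag{2.3}$$

**Flux and transverse diffusivity.** Consider a nondegenerate stripe, and drop the subscript s. Write its critical eigenfunction as $U=u'+\ell^2U_2+\dots$, and put
$$V=(M-\ell^2-3au^2)U=v'+\ell^2V_2+\dots.$$

**Lemma 2.1.** *With $\chi=2uv+5au^4$ and $\Xi=\langle\chi(v'U_2-u'V_2)\rangle$,*
$$D_\perp\langle u'(u'+dv')\rangle=-\Phi-bd\,\Xi.\tag{2.4}$$

*Proof.* Linearizing (2.1) shows that $\mathbf U=(U,V)$ solves
$$S(M-\ell^2)\mathbf U=\nabla^2P\,\mathbf U+bd\,(0,\chi U+u^2V)-\lambda U\,(1,d).$$
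The pair $\mathbf u'$ solves the same equation with $\ell=\lambda=0$. Pair each equation with the other solution and subtract:
$$-\ell^2\langle\mathbf u'\cdot S\mathbf U\rangle=bd\,\langle\chi(v'U-u'V)\rangle-\lambda\langle U(u'+dv')\rangle.$$
The terms of order $\ell^2$ give (2.4). ∎

Combining (2.3) and (2.4), every symmetric grain boundary between nondegenerate stripes satisfies
$$D_\perp(k)\,\langle u_{\rm s}'(u_{\rm s}'+dv_{\rm s}')\rangle=-bd\left(\frac{\Sigma[u]}{2k_xk_y}+\Xi\right).\tag{2.5}$$
When $bd=0$, the right-hand side is read as zero.

**Proof of Theorem 2.** Here $bd=0$ and $d^2\mu\neq1$. Let $\mathcal L$ be the linearization of $\mathcal F$ at the stripe, and let $z=u'+dv'$. The pairing in Lemma 2.1, with $\ell=0$, arbitrary $U$, and $\mathcal LU$ in place of $\lambda U$, gives $\langle z\,\mathcal LU\rangle=0$. So $z\in\ker\mathcal L^*$.

Suppose $z=0$. Then $d\ne0$, so $b=0$. Differentiating the second component of (2.1) gives $v'+d\mu u'=Mz=0$, hence $(1-d^2\mu)u'=0$, a contradiction. Thus $z\neq0$, and algebraic simplicity gives $\langle u'z\rangle\ne0$. Now (2.5) proves (i).

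For (ii), pairing (2.1) with $\mathbf u_x$ shows that
$$\big\langle\tfrac12\mathbf u_x\cdot S\mathbf u_x-\tfrac12\mathbf u_y\cdot S\mathbf u_y+\tfrac12\mathbf u\cdot S\mathbf u-P\big\rangle$$
is independent of $x$. On a stripe it equals $k_x^2\Phi-\Psi$, where $\Psi=\frac12k^2\Phi+\langle P-\frac12\mathbf u\cdot S\mathbf u\rangle$. For vertical stripes this holds because the conserved quantity equals its own average over $\theta$. The stripe equation gives $\Psi'(k)=k\Phi(k)$. Together with (2.2), we obtain
$$k_x^+\Phi(k^+)\,\mathbf k^+-k_x^-\Phi(k^-)\,\mathbf k^-=\big(\Psi(k^+)-\Psi(k^-),\,0\big).$$
Taking determinants with $\mathbf k^\mp/k^\mp$ yields
$$(k^\pm)^2\,|\Phi(k^\pm)|\,|\cos\phi_\pm|\,|\sin(\phi_+-\phi_-)|\le|\Psi(k^+)-\Psi(k^-)|.$$
By (2.4), $\Phi$ has a simple zero at $k_{\rm zz}$. With $\delta=\max|k^\pm-k_{\rm zz}|$ small, it follows that
$$\delta\,|\sin(\phi_+-\phi_-)|\min|\cos\phi_\pm|\le C\delta^2.$$
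For $c$ small, this forces $\delta=0$. ∎

## 3 Approximate grain boundaries near onset

We fix $k_y\in(0,1)$ and write
$$\mu=3\varepsilon^2,\qquad 1-k^2=\varepsilon^2m,\qquad m_*=3a-\tfrac32d.$$
The wavenumber $k$ is a free parameter in the interval $I_\varepsilon=\{k>0:|m-m_*|\le\varepsilon\}$.

### 3.1 Stripes and the zigzag boundary

For bounded $m$, the standard Lyapunov–Schmidt reduction gives nondegenerate stripes that depend smoothly on $(\varepsilon,m)$ and contain only odd harmonics. The equations for $Mu$ and $Mv$ give
$$u_{\rm s}=2\varepsilon\cos\theta+O(\varepsilon^3),\qquad v_{\rm s}=\varepsilon^3\big((2m-6a)\cos\theta+\tfrac14\cos3\theta\big)+O(\varepsilon^5).$$
Consequently
$$\Phi=4\varepsilon^4(m-m_*)+O(\varepsilon^6),\qquad\langle u_{\rm s}'(u_{\rm s}'+dv_{\rm s}')\rangle=2\varepsilon^2+O(\varepsilon^4).\tag{3.1}$$

We choose $U_2$ odd and orthogonal to $\sin\theta$. It solves
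$$\mathcal LU_2=-D_\perp u'-\big(2M-(3a+b)u^2\big)u',$$
and the last term is $O(\varepsilon^3)$. The compression of $\mathcal L$ to the higher sine modes is uniformly invertible. Hence $D_\perp=O(\varepsilon^2)$, $U_2=O(\varepsilon^3)$ and $V_2=-u'+O(\varepsilon^3)$. For $k\in I_\varepsilon$ we have $2m-6a=-3d+O(\varepsilon)$, and so
$$\Xi=\langle\chi u'^2\rangle+O(\varepsilon^8)=\varepsilon^6\big(20a-6d-\tfrac12\big)+O(\varepsilon^7).\tag{3.2}$$

By (2.4), $D_\perp=-2\varepsilon^2(m-m_*)+O(\varepsilon^4)$, and this expansion may be differentiated in $m$. Thus $D_\perp$ has a unique zero $k_{\rm zz}$ in $I_\varepsilon$, and
$$D_\perp(k)=(4+O(\varepsilon^2))(k-k_{\rm zz}).\tag{3.3}$$

### 3.2 The domain wall

Let $p=A^2$, $q=B^2$, $N=3A(p+2q)$ and $E=A'^2+3p$. Then $A''=N-3A$ and $E'=2NA'=3(p+2q)p'$.

**Lemma 3.1.** *We have $\inf(2p+2q-1)>0$ and $\frac1{30}<J<\frac1{12}$. Moreover,*
$$\int E\,(p'-2q')=2+24J,\qquad\int AN\,(p'-2q')=1+30J.\tag{3.4}$$

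*Proof.* The sum $s=A+B$ tends to $1$ at both ends and solves $s''=3s(s^2-1-AB)$. At a minimum with $s\le1$ we would have $s''<0$. So $s>1$, which gives $2p+2q>1$ and the first claim.

Reflection and integration by parts give
$$\int pqq'=-J,\qquad\int p^2q'=-2J,\qquad\int q^2p'=2J.$$
The second identity in (3.4) follows directly. The first follows from
$$\int E(p-2q)'=3-3\int(p^2-4q^2)p'.$$
Finally, $0<\int A'^2p'=\frac32-\int E'p=\frac12-6J$, and $s>1$ gives $J>\int_0^1p(1-\sqrt p)^2dp=\frac1{30}$. ∎

### 3.3 The ansatz and its momentum production

Set
$$\kappa=\sqrt{1-k_y^2},\qquad\nu=\frac1{4\kappa^2},\qquad\sigma=\frac{\varepsilon}{2\kappa},\qquad X=\sigma x,\qquad k_x=\sqrt{k^2-k_y^2}=\kappa+O(\varepsilon^2).$$
Define $n(X)$ by
$$nA^2=\nu(A'^2-2AA'')+aAN-\tfrac d2E.\tag{3.5}$$
Since $A>0$ and $A''/A$ is bounded, so is $A'/A$. Hence $n$ is bounded with all its derivatives. Also $n\to m_*$ exponentially as $X\to\infty$. Let
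$$\zeta(X)=\int_X^\infty(n-m_*),\qquad\theta_\pm=\pm k_xx+k_yy,\qquad\vartheta_\pm=\theta_\pm+\varepsilon\zeta(\pm X),\qquad e_\pm=e^{i\vartheta_\pm}.$$

Call a smooth function of $(X,\vartheta_+,\vartheta_-)$ *tame* if it is bounded and converges to a function of $\vartheta_\pm$ alone at rate $e^{-\eta_0|X|}$ as $X\to\pm\infty$. We require this for all derivatives, uniformly in $\varepsilon$ and $k$, with a fixed small $\eta_0>0$. Tame functions form an algebra closed under $\partial_x$ and $\partial_y$. In expansions of functions in this subsection, $O(\varepsilon^j)$ means $\varepsilon^j$ times a tame function.

When $F(X)e_+$ is tame,
$$M(Fe_+)=\big(i\varepsilon F'+\varepsilon^2(nF+\nu F'')\big)e_++O(\varepsilon^3).\tag{3.6}$$
Put
$$u_1=Ae_++Be_-+{\rm c.c.},\qquad w_1=i(A'e_+-B'e_-)+{\rm c.c.}$$
Besides $e_\pm$ and their conjugates, $u_1^3$ contains the harmonics $e_+^3$, $e_+^2e_-$, $e_+^2\bar e_-$, their mirror images and their conjugates. Denote this part by $(u_1^3)_{\rm nc}$. On these three harmonics, $M$ acts to leading order as multiplication by
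$$M_0=-8,\quad-8k_y^2,\quad-8\kappa^2,$$
respectively, and none of these vanishes. We define
$$u_0=\varepsilon u_1+\varepsilon^3u_3+\varepsilon^4u_4+A\rho(\vartheta_+)+B\rho(\vartheta_-),\qquad u_3=M_0^{-2}(aM_0-1)(u_1^3)_{\rm nc}.$$

Here $u_4$ is the combination of the same harmonics that cancels their coefficients in $\mathcal F(u_0)$ at order $\varepsilon^4$. Each of its terms contains $A'$ or $B'$, so it is localized.

The function $\rho$ is $u_{\rm s}$ minus the limit of $\varepsilon u_1+\varepsilon^3u_3$ as $X\to\infty$. It is an $O(\varepsilon^3)$ multiple of $\cos\theta$ plus $O(\varepsilon^5)$. Thus $u_0$ is even in $x$ and converges exponentially to the exact stripes $u_{\rm s}(\theta_\pm;k)$.

**Lemma 3.2.** *Uniformly for $k\in I_\varepsilon$, we have $|\mathcal F(u_0)|\le C\varepsilon^5e^{-\eta_0|X|}$ and $\Sigma[u_0]=8\kappa k_y\varepsilon^6\Sigma_0+O(\varepsilon^7)$, where*
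$$\Sigma_0=-\frac{1-3J}{4\kappa^2}+\frac{3J}{2k_y^2}+\frac1{24}-\frac{5a}3(1+36J)+d(1+12J).$$

*Proof.* The coefficients of $e_+$ in $u_1^3$ and $u_1^2w_1$ are $N$ and $iNA'/(3A)$. By (3.6), the coefficient of $e_+$ in $\mathcal F(u_0)$, through order $\varepsilon^4$, is
$$\varepsilon^3(A''+3A-N)-\frac{i\varepsilon^4}{A}\Big((nA^2)'+2\nu AA'''-aAN'-\tfrac b3NA'\Big).$$
The first bracket vanishes by (1.2), and the second by differentiating (3.5). The other harmonics cancel through order $\varepsilon^4$ by symmetry and by the choice of $u_3,u_4$. The terms with $\rho$ contribute $O(\varepsilon^5)$. So $\mathcal F(u_0)=O(\varepsilon^5)$, and its limits vanish because $u_{\rm s}$ is an exact solution. This proves the first claim.

Next, $Mu_0=\varepsilon^2w_1+\varepsilon^3w_2+O(\varepsilon^4)$. The function $w_2$ has coefficient $nA+\nu A''$ on $e_+$, and its remaining harmonics are $(a-M_0^{-1})(u_1^3)_{\rm nc}$. Integration by parts in $y$ gives
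$$\langle u^2wv_y\rangle=-\langle uu_y(w^2+3au^3w)\rangle.\tag{3.7}$$
With $\Theta=u_1(\partial_yu_1)w_1$, the expression $uu_y(w^2+3au^3w)$ at $u_0$ equals
$$\varepsilon^6\Theta w_1+\varepsilon^7\Theta\,(2w_2+3au_1^3)+O(\varepsilon^8).$$

Each of these three terms tends to an odd function of $\vartheta_\pm$, so its $y$-average is exponentially localized. The remainder therefore contributes $O(\varepsilon^7)$ to $\Sigma$. In the first two terms, the $y$-average retains the harmonics $(e_+\bar e_-)^j$. Those with $j\neq0$ have phase derivative $2jk_x+O(\varepsilon^2)$, and two integrations by parts in $x$ show that they contribute $O(\varepsilon^7)$.

It remains to take means over $(\vartheta_+,\vartheta_-)$. The mean of $\Theta w_1$ vanishes, since this function is odd in $(\vartheta_+,\vartheta_-)$. For the next term, we have
$$-\Theta/k_y=(A^2e_+^2+B^2e_-^2+2ABe_+e_-)(A'e_+-B'e_--A'\bar e_++B'\bar e_-)+{\rm c.c.}$$
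Using (3.4) and (3.5), the Fourier coefficients and their products are as follows.

| harmonic | $-\Theta/k_y$ | $2w_2+3au_1^3$ | integral of the product over $X$ |
|---|---|---|---|
| $e_+$ | $-\frac A2(p'-2q')$ | $\frac1A\big(2\nu(E-AN)+5aAN-dE\big)$ | $-\nu(1-6J)-\frac{5a}2(1+30J)+d(1+12J)$ |
| $e_+^3$ | $A^2A'$ | $(5a+\frac14)A^3$ | $\frac16(5a+\frac14)$ |
| $e_+^2e_-$ | $2ABA'-A^2B'$ | $3\big(5a+\frac1{4k_y^2}\big)A^2B$ | $6J\big(5a+\frac1{4k_y^2}\big)$ |
| $e_+^2\bar e_-$ | $A^2B'$ | $3(5a+\nu)A^2B$ | $-3J(5a+\nu)$ |

The last column sums to $\Sigma_0$. Mirror images and conjugates give a factor $4$, and $dx=2\kappa\varepsilon^{-1}dX$. ∎

## 4 Selection of stable and unstable stripes

We first correct the ansatz for each fixed $k$, at the price of a localized force, and then use the balance law to remove the force. For small fixed $\eta\in(0,\eta_0)$, let
$$\|f\|^2=\int\langle f^2\rangle\cosh^2(\eta X)\,dX,\qquad h=-2e^{-X^2}(\sin\theta_++\sin\theta_-).$$

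**Proposition 4.1.** *For small $\varepsilon$ and each $k\in I_\varepsilon$, there are $\tau(k)\in\mathbb R$ and a smooth function $R$, even in $x$ and exponentially localized with all derivatives, such that*
$$\mathcal F(u_0+R)=\tau\mu h.$$
*The function $\tau$ is continuous, and*
$$\|R\|+\|R_y\|+\varepsilon^{-1}\|MR\|\le C\varepsilon^3,\qquad\|R\|_{C^2}\le C\varepsilon^{5/2}.$$

The proof is in the appendix.

**Proof of Theorem 1.** Let $u=u_0+R$. Pointwise, $|u|+|u_y|\le C\varepsilon$ and $|w|\le C\varepsilon^2$. So the integrand in (3.7) differs from its value at $u_0$ by at most
$$C\varepsilon^5(|R|+|R_y|)+C\varepsilon^4|MR|.$$
Since $\int\langle|f|\rangle dx\le C\varepsilon^{-1}\|f\|$, Lemma 3.2 gives
$$\Sigma[u]=8\kappa k_y\varepsilon^6\Sigma_0+O(\varepsilon^7).\tag{4.1}$$

We also have $u+dv=2\varepsilon(A\cos\theta_++B\cos\theta_-)+O(\varepsilon^2)$ uniformly. Integrating by parts in $y$,
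$$\int\langle h\,(u+dv)_y\rangle dx=c_0+O(\varepsilon),\qquad c_0=4\kappa k_y\int e^{-X^2}(A+B)\,dX>0.$$
Now (2.3), (3.1) and (4.1) yield
$$\mu\,\tau(k)\,(c_0+O(\varepsilon))=-8\kappa k_y\varepsilon^4(m-m_*)+O(\varepsilon^6).$$
At the endpoints of $I_\varepsilon$ we have $m-m_*=\pm\varepsilon$, so $\tau$ takes opposite signs there. Hence $\tau(k)=0$ for some $k\in I_\varepsilon$, and for this $k$ the function $u$ is a symmetric grain boundary.

Inserting (3.1)–(3.3) and (4.1) into the exact identity (2.5) gives
$$k-k_{\rm zz}=-\frac{bd\,\varepsilon^4}{8}\Big(4\Sigma_0+20a-6d-\tfrac12+O(\varepsilon)\Big).$$
Finally,
$$-\Big(4\Sigma_0+20a-6d-\tfrac12\Big)=\frac{1-3J}{\kappa^2}-\frac{6J}{k_y^2}+\frac13-\frac{40}3(1-18J)a+2(1-24J)d=\Gamma.$$
With $\varepsilon^4=\mu^2/9$ and the value of $bd$, this is (1.3). ∎

**Proof of Corollary 3.** Since $0<J<\frac13$, the function $\Gamma$ increases strictly from $-\infty$ to $+\infty$. The sign statements follow from (1.3) and (3.3).

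For $\beta=0$ and $|\alpha|\le1$, we have $t=\alpha/\gamma\in[-\frac34,\frac32]$ and
$$\Gamma(1/\sqrt2)=\tfrac73-18J+\big(24J-\tfrac{14}9\big)t.$$
This is affine in each of $J$ and $t$. It is positive at the four corners of $[\frac1{30},\frac1{12}]\times[-\frac34,\frac32]$, and hence throughout. ∎

## 5 Discussion

**The rigidity observed by Lloyd and Scheel.** For $\beta=0$ we have $bd=-\alpha^2/(6\gamma^2)$. Consider a family of symmetric grain boundaries through $\alpha=0$, at any amplitude, with smoothly varying nondegenerate stripes and uniform exponential convergence. Identity (2.5) gives $D_\perp(k)=O(\alpha^2)$ along the family. Whenever the quadratic coefficient is nonzero, the selected wavenumber therefore moves to the same side of $k_{\rm zz}$ for both signs of $\alpha$. This explains the one-sidedness reported in [8].

The side is not always the stable one. Take $\alpha=-\frac12$ and $\beta=0$, as in [8]. The bounds on $J$ give $\Gamma(0.65)>0$. So both values $k_y=0.65$ and $k_y=0.85$ used there select unstable stripes near onset.

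**Range of validity.** Theorem 1 requires $\mu$ to be small depending on $k_y$. It makes no assertion about the computations at $\mu=1$ in [8], or about the limits $k_y\to0,1$ at fixed $\mu$.

**Dynamics.** When $D_\perp<0$, cutting off an unstable zigzag mode on large discs far from the interface gives a Weyl sequence. The grain boundary then has unstable spectrum in $L^2(\mathbb R^2)$. Corollary 3 thus supplies parameters for the cascades of bending envisaged in [8]. Whether such cascades occur dynamically remains open.

## 6 Appendix

We prove Proposition 4.1. The splitting into exact stripes and an exponentially localized correction follows the far-field-core decomposition of [8, 10]. Here we need estimates that are uniform as $\varepsilon\to0$.

### 6.1 Spaces and multipliers

Let $Y$ be the space of real functions with $\|f\|<\infty$ that are even in $x$ and satisfy $f(x,y+\pi/k_y)=-f(x,y)$. Let $\mathcal X\subset Y$ be the space with norm
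$$\|R\|_{\mathcal X}=\|R\|+\varepsilon^{-1}\|MR\|.$$
This norm controls two derivatives in $\|\cdot\|$, so Sobolev embedding gives $\|R\|_\infty\le C\varepsilon^{-1/2}\|R\|_{\mathcal X}$.

On $e^{i(\xi x+jk_yy)}$, with $j$ odd, $M$ has symbol $\mathfrak m=1-\xi^2-j^2k_y^2$. The norm on $Y$ of a multiplier with analytic symbol is at most a constant times the supremum of the symbol over $|{\rm Im}\,\xi|\le\eta\sigma$.

For $\eta$ small, $|\mathfrak m^2+\mu|\ge c(|\mathfrak m|^2+\mu)$ on this strip. Indeed, either $|{\rm Im}\,\mathfrak m|\le\sqrt\mu/2$ or $|\mathfrak m|\ge1$ there. Hence $G=\mu(M^2+\mu)^{-1}$ satisfies
$$\|G\|_{Y\to\mathcal X}\le C,\qquad\|GM\|_{Y\to\mathcal X}\le C\varepsilon.\tag{6.1}$$

### 6.2 The linearization: uniform invertibility

Let $Q=2-(2A\cos\theta_++2B\cos\theta_-)^2$.

**Lemma 6.1.** *For $\eta$ small and fixed, and $\varepsilon$ small, the map*
$$T(R,\tau)=R-GQR+\tau Gh$$
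*is invertible from $\mathcal X\times\mathbb R$ to $\mathcal X$, with inverse bounded uniformly in $\varepsilon$ and $k\in I_\varepsilon$.*

*Proof.* By (6.1), it suffices to prove the statement with $Y$ in place of $\mathcal X$.

*Step 1: reduction to amplitudes.* Let $\mathcal K$ be the finite set of unit vectors $K$ for which $K_2/k_y$ is an odd integer. We replace its four *principal* elements $(\pm\kappa,\pm k_y)$ by $(\pm k_x,\pm k_y)$. Define
$$D_K=\begin{cases}-\frac13\partial_X^2,&K\text{ principal},\\[2pt]-\frac{K_1^2}{3\kappa^2}\partial_X^2,&K\text{ not principal},\ K_1\ne0,\\[2pt]\mu^{-1}\sigma^4\partial_X^4,&K_1=0.\end{cases}$$
Set
$$(\Pi f)_K=\langle fe^{-iK\cdot\mathbf x}\rangle,\qquad\Pi^*Z=\sum_KZ_Ke^{iK\cdot\mathbf x},\qquad G_0={\rm diag}\,(1+D_K)^{-1}.$$
Amplitudes are subject to $Z_{-K}=\bar Z_K$ and $Z_{(-K_1,K_2)}(X)=Z_K(-X)$.

The operator $\Pi^*G_0\Pi$ is a multiplier, and we compare its symbol with that of $G$. Away from $\mathcal K$ both are $O(\varepsilon^2)$. At small distance $t=|\xi-K_1|$ from a point with $K_1\neq0$, they differ by at most
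$$C\mu\,\frac{(t+\varepsilon)(t^2+\varepsilon^2)}{(t^2+\mu)^2}+C\varepsilon^2\le C\varepsilon.$$
On a line $j$ containing a point with $K_1=0$, they coincide. Thus $\|G-\Pi^*G_0\Pi\|_{Y\to Y}=O(\varepsilon)$, and we may replace $G$ by $\Pi^*G_0\Pi$.

The equation $T(R,\tau)=f$ is then equivalent to $R=f+\Pi^*Z$, with $Z=G_0\Pi(QR-\tau h)$. That is,
$$(G_0^{-1}-\Pi Q\Pi^*)Z+\tau\Pi h=\Pi Qf.\tag{6.2}$$
We consider (6.2) from $\bigoplus H_K^+\times\mathbb R$ to $\bigoplus H_K^-$, where
$$\|Z\|_{H_K^\pm}=\big\|(1+D_K)^{\pm1/2}\big(\cosh(\eta X)Z\big)\big\|_{L^2(dX)}.$$

*Step 2: oscillatory terms.* The entries of $\Pi Q\Pi^*$ and $\Pi h$ are finite sums of terms $g(X)e^{i\omega x}$, with $g,g'$ bounded. In each term, either $\omega=0$ or $|\omega|\ge c>0$.

In the second case, one integration by parts gains a factor $\sigma$. The weighted $L^2$-norm of $Z'$ is at most $C\varepsilon^{-1/2}\|Z\|_{H_K^+}$, including when $K_1=0$. These terms therefore have norm $O(\varepsilon^{1/2})$ in (6.2), and we may drop them.

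Every nonzero wave vector of $Q$ is a difference of two principal vectors. A chord vector of the unit circle determines its endpoints up to $(K,K')\mapsto(-K',-K)$. So the remaining terms couple only principal modes to one another, apart from the diagonal term coming from the mean $2-2p-2q$ of $Q$.

*Step 3: the remaining blocks.* For non-principal $K$ we obtain $D_K+2p+2q-1$. By Lemma 3.1, this is uniformly coercive when $\eta=0$. The weight perturbs its form by $O(\eta)$, so it remains uniformly invertible.

For the principal modes, write $Z_{(k_x,k_y)}=Z_r+iZ_i$. The real and imaginary parts of (6.2) become $\frac13L_+Z_r$ and $\frac13L_-Z_i+\tau e^{-X^2}$, where
$$L_+Z=-Z''+3(3p+2q-1)Z+12AB\,Z(-X),\qquad L_-Z=-Z''+\frac{A''}{A}Z.$$

The operator $L_+$ is self-adjoint with positive essential spectrum. For compactly supported $Z=A'g$, the derivative of (1.2) gives
$$\int Z\,L_+Z=\int A'^2g'^2-6\int ABA'B'\,\big(g(X)+g(-X)\big)^2.$$
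Both terms are nonnegative, because $B'<0$. By Fatou's lemma, the identity extends to $H^1$ with "$\ge$". A kernel element therefore has $g$ constant and odd, so it is zero. Hence $L_+$ is invertible, and it remains so for small $\eta$.

The equation $L_-Z=0$ has spatial exponents $\pm\sqrt3$ at $-\infty$ and a double exponent $0$ at $+\infty$. For small $\eta>0$, it has one admissible solution at $-\infty$, namely $A$, and none at $+\infty$. So $L_-$ is injective and Fredholm of index $-1$, and its range is the annihilator of $A$. Since $\int Ae^{-X^2}>0$, the map $(Z_i,\tau)\mapsto\frac13L_-Z_i+\tau e^{-X^2}$ is invertible.

Both principal blocks are independent of $\varepsilon$ and $k$, which proves the lemma. ∎

### 6.3 The nonlinear correction

Write $[g(u)]=g(u_0+R)-g(u_0)$. The equation $\mathcal F(u_0+R)=\tau\mu h$ is equivalent to $T(R,\tau)=\mathcal N(R)$, where
$$\mathcal N(R)=\mu^{-1}G\Big\{\mathcal F(u_0)+\mu(2-Q)R-[u^3]+aM[u^3]+b[u^2Mu]\Big\}.$$
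Lemma 3.2 and (6.1) give $\|\mathcal N(0)\|_{\mathcal X}\le C\varepsilon^3$.

On the ball $\|R\|_{\mathcal X}\le\varepsilon^2$ we have $\|R\|_\infty\le C\varepsilon^{3/2}$ and $\|MR\|\le\varepsilon^3$. Moreover,
$$|u_0|\le C\varepsilon,\qquad|Mu_0|\le C\varepsilon^2,\qquad|3u_0^2-\mu(2-Q)|\le C\varepsilon^3,$$
where the last bound uses that $A\zeta$ is bounded.

By (6.1), the term $\mu(2-Q)R-[u^3]$ contributes $O(\varepsilon^{1/2})$ to the Lipschitz constant of $\mathcal N$ on this ball. The terms with $a$ and $b$ contribute $O(\varepsilon)$. Lemma 6.1 and the contraction principle give a unique solution in the ball, and it satisfies
$$\|R\|_{\mathcal X}+|\tau|\le C\varepsilon^3.$$

For fixed $\varepsilon$, dominated convergence shows that $T$ is strongly continuous in $k$, and that $\mathcal N(R)$ is continuous in $k$ for each $R$. The bounds on $T^{-1}$ and on the contraction constant are uniform. Hence $R$ and $\tau$ are continuous in $k$.

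Finally, $H^2$ is an algebra in two dimensions, so the equation gives $\|M^2R\|\le C\varepsilon^5$. Thus four derivatives of $R$ are $O(\varepsilon^3)$ in $\|\cdot\|$, and Sobolev embedding gives $\|R\|_{C^2}\le C\varepsilon^{5/2}$. Further elliptic bootstrapping in the weighted spaces gives smoothness and exponential decay of all derivatives. This proves Proposition 4.1. ∎

**Remark 6.2.** By uniqueness in the ball, (1.3) holds for every grain boundary of the form $u_0+R$ with $k\in I_\varepsilon$ and $\|R\|_{\mathcal X}\le\varepsilon^2$.
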